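# Sets whose coordinate slices are connected manifolds are regular cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basu, Gabrielov and Vorobjov proved that the graph of a bounded definable quasi-affine map with connected coordinate slices is a topologically regular cell. We prove that every bounded subset of $\mathbb R^N$ whose coordinate slices are connected topological manifolds is a regular cell. No definability, smoothness, graph structure or quasi-affinity is assumed. For definable graphs we prove that connected slices alone suffice.

## 1. Results

A *slice* of $F\subset\mathbb R^N$ is a nonempty set $F\cap\{x_i=c_i,\ i\in I\}$. We allow $I=\emptyset$, so $F$ is one of its slices. We call $F$ a *regular $n$-cell* if $(\overline F,F)$ is homeomorphic to $(\mathbb B^n,\operatorname{int}\mathbb B^n)$, where $\mathbb B^n$ is the closed unit ball. "Definable" refers to an o-minimal expansion of the real field.

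### Previous results

Let $F$ be the graph of a bounded continuous map $f:U\to\mathbb R^k$, where $U\subset\mathbb R^n$ is nonempty, bounded and open. Consider three conditions.

- **(H1)** All slices of $F$ are connected.
- **(H2)** $f$ is *quasi-affine*: the projection of $F$ to any $n$ coordinates is injective whenever its image has an interior point.
- **(H3)** $f$ is definable.

Basu, Gabrielov and Vorobjov proved that (H1)–(H3) make $F$ a regular cell, by a definable homeomorphism [2, Theorems 9 and 13]. The case $k=0$ is in [1]. This criterion underlies [3], and I know of no later strengthening.

Without definability, the known conclusions are homotopical. Closed or open sets in which any two points are joined by a coordinatewise monotone path are contractible [4, 5]. The corresponding cube complexes, those of ample sets [7], are collapsible [6].

### New results

Call a nonempty bounded set *admissible* if it is locally compact, its slices are connected, and on each slice each coordinate is constant or an open map to $\mathbb R$.

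**Theorem A.** *For a nonempty bounded set $F\subset\mathbb R^N$ the following are equivalent.*

*(a) Every slice of $F$ is a connected topological manifold without boundary.*

*(b) $F$ is admissible.*

*(c) Every slice of $F$, including $F$ itself, is a regular cell.*

**Corollary B.** *Conditions (H1) and (H2) imply that $F$ is a regular cell. In particular, every nonempty bounded open subset of $\mathbb R^n$ with connected slices is a regular cell.*

**Theorem C.** *Let $F$ be a bounded definable set with connected slices. Suppose that $F$ is the graph of a continuous map on a nonempty open set, or a cylindrical cell, or admissible. Then $F$ is a regular cell, by a definable homeomorphism.*

Thus Corollary B deletes (H3) from the theorem of [2], and Theorem C deletes (H2). Theorem A deletes (H3), weakens (H2), and characterizes the sets all of whose slices are regular cells. I do not know whether (H1) alone suffices for nondefinable graphs.

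**Examples.**

1. The graph of $w=zy+(1-z)x$ over $(0,1)^3$ satisfies (a). Its slices are graphs over boxes, surfaces ruled by the segments $z=\mathrm{const}$, open arcs and points. It violates (H2) for the coordinates $x,y,w$.
2. The surface $\{x\in[0,1)^3:\min_i x_i=0\}\setminus\{0\}$ has connected slices but is an annulus. So in (a) it is not enough that $F$ itself be a manifold.
3. The set $(-1,0)^2\cup\{0\}\cup(0,1)^2$ shows that local compactness is needed in (b).

To prove Theorem A we map $\overline F$ onto PL balls with arbitrarily small fibres. We show that these maps approximately differ by homeomorphisms, and then apply Baire's theorem. The last step is in the spirit of Brown's theorem on inverse limits [13].

Distances are taken in the sup norm. We use basic PL topology [10] freely, and PL manifolds may have boundary.

## 2. Box-connected sets

A *box* is a product of intervals of any kind, including points. A set is *box-connected* if its intersection with every box is connected or empty. A *diagonal map* is a product $\mu_1\times\dots\times\mu_N$ of nondecreasing PL functions. Write $Y_t=\{x:(t,x)\in Y\}$.

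**Lemma 1.**

*(i) A set with connected slices is box-connected.*

*(ii) The closure of a bounded box-connected set is box-connected.*

*(iii) Diagonal maps and coordinate projections preserve box-connectedness.*

*(iv) If $A$ is box-connected, then $(\overline A)_t=\overline{A_t}$ for all but countably many $t$.*

*Proof.* (i) Let $Y$ be connected and let $h:Y\to\mathbb R$ be continuous with connected fibres. A separation of $h^{-1}[a,b]$ would extend to $Y$: add $\{h\le a\}$ to a part containing $h^{-1}(a)$, and add $\{h\ge b\}$ to a part containing $h^{-1}(b)$. So preimages of compact intervals, and hence of all intervals, are connected. Now induct on the number of factors of the box that are neither points nor $\mathbb R$.

(ii) For a compact box $Q$ with open $\varepsilon$-neighbourhood $Q_\varepsilon$, we have $\overline A\cap Q=\bigcap_\varepsilon\overline{A\cap Q_\varepsilon}$. This is a nested intersection of compact connected sets. Apply (i).

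(iii) Nonempty preimages of boxes are boxes.

(iv) An exceptional $t$ is an endpoint of the interval $x_1(A\cap(\mathbb R\times Q))$ for some rational open box $Q$. ∎

Let $(p,q)$ be the box whose $i$th factor is the open interval between $p_i$ and $q_i$, or $\{p_i\}$ if they are equal. A set $A$ has the *segment property* if $p\in\overline{A\cap(p,q)}$ for all $p,q\in A$. This property passes to intersections with boxes.

**Lemma 2.** *Admissible sets have the segment property.*

*Proof.* Take $p=0$. For a sign vector $s\in\{-,0,+\}^I$, let $F^s$ be the set of points of $F$ with these signs. We show by induction on $|I|$ that $F^s\ne\emptyset$ implies $0\in\overline{F^s}$.

If some $s_i=0$, pass to the slice $x_i=0$. Otherwise obtain $s'$ by omitting one index $j$. If $F^{s'}=F^s$, we are done. If not, the connected set $F^{s'}$ meets $\{x_j=0\}$. By the first case, $0$ lies in the closure of this intersection. Since $x_j$ is open on $F$ and $F^{s'}$ is open in $F$, the intersection lies in $\overline{F^s}$. ∎

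**Proof of (a)⇒(b) in Theorem A.** Suppose a coordinate $y$ is neither constant nor open on a $d$-dimensional slice $Z$. By box-connectedness, $y$ has a local extremum on $Z$. So there is an open box $Q$, with $Z\cap\overline Q$ compact, such that $y$ attains, say, the minimum $0$ on $W=Z\cap Q$.

The manifold $Z'=Z\cap\{y=0\}$ is closed and proper in $Z$. By invariance of domain it has dimension $e<d$.

Nonempty compact box-connected sets are Čech acyclic, by induction on $N$ and the Vietoris–Begle theorem applied to $x_1$. The manifolds $W$ and $W\setminus Z'=W\cap\{y>0\}$ are exhausted by such sets, so both are acyclic over $\mathbb Z/2$. This contradicts duality:
$$H_{d-e}(W,W\setminus Z';\mathbb Z/2)\cong H_c^e(W\cap Z';\mathbb Z/2)\ne0.\qquad∎$$

The implication (c)⇒(a) is trivial, and slices of admissible sets are admissible. So Theorem A reduces to showing that an admissible set is a regular cell. We do this in §§5–8.

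**Proof of Corollary B from Theorem A.** Call a set $I$ of $n$ coordinates a *basis* if the projection to $I$ is injective on $F$. That projection is then an open embedding, by invariance of domain.

Let a slice $Z$ be obtained by fixing a subset $J$ of a basis $I$, and let $y$ be a coordinate that is nonconstant on $Z$. In the coordinates $I\setminus J$, the slice is a connected open set. So $y$ is nonconstant on a segment in some direction $i\in I\setminus J$. On all nearby parallel segments in the chart $I$, it takes every value in a fixed open interval.

By (H2), $(I\setminus\{i\})\cup\{y\}$ is a basis. It contains $J\cup\{y\}$, so $y$ is open on $Z$. By induction, every slice is obtained by fixing a subset of a basis. Hence $F$ is admissible. ∎

## 3. Layered polyhedra

The *layered* polyhedra form the smallest class of nonempty compact polyhedra with these two properties:

- points are layered;
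- $P$ is layered if some PL function on $P$ has an interval as image and has layered nonempty fibres.

A *good map* is a PL surjection of compact polyhedra with layered fibres. Immediate inductions give the following facts.

- Layered polyhedra are connected.
- The preimage of a layered polyhedron under a good map is layered. Hence composites of good maps are good.
- A nonempty compact box-connected polyhedron is layered. A diagonal map restricted to it is a good map onto its image.

An elementary PL collapse removes a cylinder $D\times[0,1]$ attached along the ball $D\times\{0\}$. The projection onto $D\times\{0\}$ gives a good retraction.

We use the following facts of Cohen [8, §5]. Let $f$ be a simplicial map on a compact PL $m$-manifold. Let $\alpha$ be a simplex of its image, with barycentre $\hat\alpha$ and dual cell $D(\alpha)$. Then $E(\alpha)=f^{-1}D(\alpha)$ is a PL manifold of dimension $m-\dim\alpha$. It collapses to $f^{-1}(\hat\alpha)$, and its boundary contains $\dot E(\alpha)=\bigcup_{\beta>\alpha}E(\beta)$. The next two proofs follow Cohen's method.

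**Lemma 3.** *A compact PL manifold $M$ that collapses to a layered polyhedron $P$ is a PL ball.*

*Proof.* Induct on the construction of $P$, the case of a point being standard. Let $h$ be a function as in the definition. After adding a collar we may assume $P\subset\operatorname{int}M$. Then $M$ is PL homeomorphic to a regular neighbourhood of $P$.

Triangulate so that $P$ is full and $h$ is simplicial, with vertex values $v_0<\dots<v_l$. The derived neighbourhood of $P$ is the union of the derived neighbourhoods $R_j$ of the fibres $h^{-1}(v_j)$. These are balls by induction, and $R_i\cap R_j=\emptyset$ for $|i-j|>1$.

Map $M$ simplicially to a triangle, sending the vertices of $h^{-1}(v_j)$ to $0$, those of $h^{-1}(v_{j+1})$ to $1$, and all others to $2$. Then $R_j\cap R_{j+1}=E([01])$. This is a codimension-one manifold in both boundaries. It collapses to a fibre of $h$, so it is a ball. Hence $\bigcup R_j$ is a ball [10, 3.16]. ∎

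**Lemma 4.** *A good map $f:M\to B$ of compact PL $n$-manifolds is a uniform limit of homeomorphisms.*

*Proof.* Triangulate $f$ with small mesh on $B$. By Lemma 3, $E(\alpha)$ and $D(\alpha)$ are balls of the same dimension. We construct compatible PL homeomorphisms $E(\alpha)\to D(\alpha)$, in order of decreasing $\dim\alpha$.

The map $\dot E(\alpha)\to\dot D(\alpha)=\bigcup_{\beta>\alpha}D(\beta)$ is already defined. Either both sets are the whole boundary spheres, or both are codimension-zero balls in those spheres. In the second case the closed complements are balls [10, 3.13], and we first extend over them by coning. In both cases we then extend over $E(\alpha)$ by coning.

The resulting homeomorphism sends each $x$ into a dual cell containing $f(x)$. ∎

## 4. Proof of Theorem C

We use Hardt triviality and local conic structure [12, Chapter 9], and two theorems of Shiota [11, Theorems 2.1 and 2.2]:

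- Definably homeomorphic compact polyhedral pairs are PL homeomorphic.
- A continuous definable function on a compact set becomes PL in some definable triangulation compatible with finitely many given compact definable subsets.

Thus links, and the property of being layered, are well defined for compact definable sets. Triangulating $x_1$ and inducting on $N$ shows that a nonempty compact definable box-connected set is layered.

**Lemma 5.** *Let $Y\subset\{x_1\ge0\}$ be compact, definable and box-connected, with $Z=Y\cap\{x_1=0\}$ nowhere dense in $Y$. Suppose that the links at all points of $Y\setminus Z$ near $Z$ are PL $(n-1)$-spheres or balls. Then the link at every point of $Z$ is a PL $(n-1)$-ball.*

*Proof.* Induct on $N$. Fix $i>1$. Away from finitely many values of $x_i$, the pair $(Y,Z)$ is locally the product of a slice pair $(Y',Z')$ with an interval. There the links in $Y$ are suspensions of links in $Y'$. So $(Y',Z')$ satisfies the hypotheses with $n-1$ in place of $n$. Doing this for all $i>1$ gives the conclusion at all but finitely many points of $Z$.

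Let $p$ be a remaining point, and let $Q$ be a small closed cube centred at $p$. The pair $(Y\cap Q,Z\cap Q)$ is a cone over a link pair $(L,L_0)$. By the previous paragraph, $L$ is a PL $(n-1)$-manifold and $L_0\subset\partial L$.

Let $L'$ be the closed complement of a regular neighbourhood of $L_0$ in $L$. That neighbourhood can be taken to be a cylinder in a boundary collar, so $L$ collapses to $L'$.

For small $\varepsilon>0$, triangulating $x_1$ shows that
$$T=Y\cap Q\cap\{x_1=\varepsilon\}$$
is the frontier of a regular neighbourhood of $Z\cap Q$ in $Y\cap Q$. We compute this frontier in the cone $p*L$. Take $L_0$ full in $L$, and let $\phi:p*L\to[0,1]$ be simplicial with zero set $p*L_0$. Radial projection from $p$ matches the convex cells of $\phi^{-1}(1/2)$ with those of $L\cap\{\phi\ge1/2\}$. Therefore $T$ is PL homeomorphic to $L'$.

Since $T$ is nonempty and box-connected, $L'$ is layered. By Lemma 3, $L$ is a ball. ∎

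Call a point *$0$-sweepable*. Call a nonempty set *$n$-sweepable* if some coordinate is open on it and all nonempty levels of that coordinate are $(n-1)$-sweepable.

Graphs over open sets and cylindrical cells are sweepable. So are admissible sets: by Theorem A, a level of a nonconstant coordinate is a nowhere dense manifold separating the manifold $F$, so it has codimension one. (Theorem C is not used in the proof of Theorem A.)

Now let $F$ be bounded, definable, box-connected and $n$-sweepable, say by $x_1$. We show by induction on $n$ that $\overline F$ is a PL $n$-ball with interior $F$.

Choose $t_0<\dots<t_m$ such that $x_1(F)=(t_0,t_m)$ and $(\overline F,F)$ is definably trivial over each $(t_{j-1},t_j)$. Over these intervals the fibre of $F$ is dense in the fibre of $\overline F$. By induction, the fibre pair is an $(n-1)$-ball with its interior.

Put $F^j=F\cap\{t_{j-1}<x_1<t_j\}$. Lemma 5, applied at both ends, shows that $\overline{F^j}$ is a PL $n$-manifold with interior $F^j$. It is layered, so it is a ball. As in [2],
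$$\overline{F^j}\cap\overline{F^{j+1}}=\overline{F\cap\{x_1=t_j\}}.$$
Here $\subset$ follows from box-connectedness and $\supset$ from the openness of $x_1$. By induction the right side is an $(n-1)$-ball with interior $F\cap\{x_1=t_j\}$, and it lies in both boundaries. Gluing gives a PL ball with interior $F$. PL homeomorphisms are definable, so Theorem C follows. ∎

## 5. Grids

A *grid* $G$ consists of finite sets $G_1,\dots,G_N\subset\mathbb R$. A *face* is a product whose $i$th factor is a point of $G_i$ or a component of $\mathbb R\setminus G_i$. A *chamber* is an $N$-dimensional face. It is *adjacent* to the faces in its closure.

Mark a point in each component of $\mathbb R\setminus G_i$. The dual of a component is its marked point. The dual of $c\in G_i$ is the segment joining the two neighbouring marked points. Taking products gives the *dual cube* $\sigma^*$ of a face $\sigma$. For compact $K$, define the cube complex
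$$X_G(K)=\bigcup\{\sigma^*:\overline\sigma\cap K\ne\emptyset\}.$$

A face is *stable* if its closure misses $K$ or all adjacent chambers meet $K$. The grid is *generic* for $K$ if all faces are stable. A subgrid of a generic grid is generic.

**Lemma 6.** *Let $A$ be bounded and box-connected, and let $K=\overline A$.*

*(i) If $A$ meets all chambers adjacent to $\sigma$, it meets $\sigma$.*

*(ii) Under small moves of the grid values, a stable face stays stable, and whether its closure meets $K$ does not change. Generic grids are open and dense among grids of a given size.*

*(iii) A dense set of grids is* transverse *in the following sense: whenever an open box $Q$ meets $K\cap\overline\sigma$, the set $A\cap Q$ meets $\sigma$ and all adjacent chambers. Such a grid is generic, and $K\cap\overline\sigma=\overline{A\cap\overline\sigma}$.*

*(iv) Let $G$ be generic. For all small $\eta>0$ there is a diagonal map $\mu$ such that:*

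- *$\mu(z)\in\operatorname{relint}\sigma^*$ implies $\operatorname{dist}(z,\overline\sigma)\le\eta$;*
- *$\mu(Y)=X_G(K)$ for every box-connected $Y$ within Hausdorff distance $\eta$ of $K$.*

*In particular, $X_G(K)$ is box-connected.*

*Proof.* (i) Induct on the codimension of $\sigma$. The face $\sigma$, together with the two faces on either side of it in one direction, forms a box.

(ii) The first assertion, and hence openness, follow from (i) and compactness. For each face, the grids for which its closure meets $K$ form a closed set. Choose $G$ outside the boundaries of these finitely many sets. A small move puts $\overline\sigma$ inside any prescribed adjacent chamber of $G$. So $G$ is generic.

(iii) By Baire's theorem, take $G$ generic for $K\cap R$ for every rational compact box $R$. Apply (i) to $A\cap Q$.

(iv) Let $\mu_i$ be linear on each $[c-\eta,c+\eta]$, $c\in G_i$, and equal to the appropriate marked point elsewhere. The first property is clear. It gives $\mu(Y)\subset X_G(K)$ once $2\eta$ is less than the distance from $K$ to every closed face missing $K$.

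For small $\eta$, every chamber meeting $K$ contains a point of $K$ farther than $2\eta$ from the grid hyperplanes. So $\mu(Y)$ contains all vertices of $X_G(K)$. Being box-connected, it contains all the cubes. ∎

A *cubical map* is a surjection $\nu:X'\to X$ of cube complexes that is induced by a diagonal map and sends cubes onto cubes. Let $X'_\kappa$ be its fibre over the centre of a cube $\kappa$. The cubes sent onto $\kappa$ can be written $\kappa\times\alpha$, with $\alpha$ a cube of $X'_\kappa$. With this identification, $X'_\lambda\subset X'_\kappa$ when $\kappa\subset\lambda$.

A refinement $G\subset G'$ gives a cubical map $X_{G'}(K)\to X_G(K)$. It sends the dual of a face onto the dual of the $G$-face containing it. For generic grids this map is good.

Between cube complexes, $\searrow$ denotes a sequence of elementary cubical collapses.

**Lemma 7.** *Let $\nu:X'\to X$ be cubical.*

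*(i) If $S\subset X'$ is a subcomplex and $X'_\kappa\searrow S_\kappa$ for all $\kappa$, then $X'\searrow S$. The two cubes removed at each step have the same image.*

*(ii) A box-connected cube complex collapses to each nonempty box-connected subcomplex.*

*(iii) If $X'$ is box-connected and $X_1\searrow X_2$ are subcomplexes of $X$, then $\nu^{-1}X_1\searrow\nu^{-1}X_2$.*

*Proof.* For (i), perform the fibre collapses in order of decreasing $\dim\kappa$.

The conclusion of (iii) holds whenever $X'_\kappa\searrow X'_\lambda$ for all $\kappa\subset\lambda$. Indeed, to lift an elementary collapse $(\kappa,\lambda)$, first collapse the fibre over $\kappa$ to $X'_\lambda$. Then remove the pairs $(\kappa\times\alpha,\lambda\times\alpha)$ in order of decreasing $\dim\alpha$. So (iii) follows from (ii), and it holds outright if the fibres are paths.

For (ii), let $Y\subset X$ be the complexes and let $\pi$ forget the last coordinate. Its fibres are paths. By induction on $N$, $\pi X\searrow\pi Y$. Hence $X\searrow X\cap\pi^{-1}(\pi Y)$, and this collapses to $Y$ by (i). ∎

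## 6. Cores

In this section $A\subset\mathbb R^N$ is nonempty, bounded, locally compact and box-connected, and has the segment property. Put $K=\overline A$, so that $A$ is open in $K$.

Let $C\subset A$ be compact. A *core of $A$ around $C$* consists of:

- a grid $G$ generic for $K$;
- a layered subcomplex $S$ with $X_G(K)\searrow S$;
- a relatively open set $V\subset K$ with $\overline V\subset A$;

such that for every face $\sigma$,
$$\overline\sigma\cap C\ne\emptyset\ \Longrightarrow\ \sigma^*\subset S\ \Longrightarrow\ \overline\sigma\cap K\subset V.\tag{$*$}$$

A core persists under small moves of $G$, by Lemma 6(ii) and compactness. It also persists under generic refinement, with $S$ replaced by its preimage, by Lemma 7(iii).

**Proposition 8.** *There is a core around every compact $C\subset A$.*

*Proof.* Induct on $N$, the case $N=0$ being trivial. If $x_1$ is constant on $A$, use the induction hypothesis and take $G_1=\emptyset$. Otherwise $x_1(K)=[\alpha,\beta]$ with $\alpha<\beta$.

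**Step 1: one slab.** Fix $t\in[\alpha,\beta]$. Let $K_t^\pm$ be the level at $t$ of the closure of $A\cap\{\pm(x_1-t)>0\}$. These sets are compact and box-connected. The segment property gives $A_t\subset K_t^+$ if $t<\beta$, and $A_t\subset K_t^-$ if $t>\alpha$. Hence $K_t=K_t^-\cup K_t^+$.

Take a core of $A_t$ around $C_t$, with grid $H$ and complex $S_t$. If $A_t$ is empty, take both empty. Move $H$ so that it is also generic for $K_t^\pm$, and put
$$P^\pm=X_H(K_t^\pm),\qquad P=X_H(\overline{A_t}).$$
If $\alpha<t<\beta$, then $P=P^-\cap P^+$. Indeed, a chamber meeting both $K_t^\pm$ meets $A_t$ by box-connectedness, and Lemma 6(i) applies. If $t=\alpha$, then $P^-=\emptyset$ and $P\subset P^+$. The case $t=\beta$ is symmetric.

For small $\eta>0$ the following hold.

1. A closed face missing $K_t^\pm$ misses $K_s$ for $0<\pm(s-t)\le\eta$.
2. A chamber meeting $K_t^\pm$ meets $A_s$ for these $s$.
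3. If $\sigma^*\not\subset S_t$, then $[t-\eta,t+\eta]\times\overline\sigma$ misses $C$.
4. If $\sigma^*\subset S_t$, then $K\cap([t-\eta,t+\eta]\times\overline\sigma)\subset A$.

Items 1 and 3 follow from compactness. Item 2 holds because the $s$ for which $A_s$ meets a chamber form an interval. For item 4, the set $A_t\cap\overline\sigma$ is nonempty, compact, and open in the connected set $K_t\cap\overline\sigma$. So the two sets are equal, and compactness applies again. Choose a relatively open $V_t\subset K$, with closure in $A$, containing the compact sets in item 4.

Let $t-\eta<a<t<b<t+\eta$, and let $L$ be the grid $(\{a,b\},H)$. Write $e^-,v,e^+$ for the duals of $\{a\},(a,b),\{b\}$. By items 1 and 2, the faces of $L$ in the slab $a\le x_1\le b$ are stable. The cubes of $X_L(K)$ dual to them are
$$e^-\times\kappa\ \ (\kappa\subset P^-),\qquad v\times\kappa\ \ (\kappa\subset P^-\cup P^+),\qquad e^+\times\kappa\ \ (\kappa\subset P^+).$$
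Call those with $\kappa\subset S_t$ *tube cubes*. By items 3 and 4, they satisfy $(*)$ for faces in the slab, with $V=V_t$.

The other listed cubes can be removed by elementary collapses of $X_L(K)$. Suppose $\alpha<t<\beta$. First remove the pairs $(v\times\kappa,e^\pm\times\kappa)$ for $\kappa$ in $P^\pm$ but not in $P$, in order of decreasing dimension. Then follow the collapse $P\searrow S_t$, performing each step over $e^-$, then $e^+$, then $v$.

If $t=\alpha$, simply remove $(v\times\kappa,e^+\times\kappa)$ for all $\kappa$ in $P^+$ but not in $S_t$, in order of decreasing dimension. Treat $t=\beta$ likewise.

**Step 2: assembly.** Apply Step 1 at every $t$. Shrink each $\eta$ so that $(t-\eta,t+\eta)$ contains $\alpha$ or $\beta$ only when $t$ is that point. A minimal subcover of $[\alpha,\beta]$ by these intervals has centres $\alpha=t_0<\dots<t_m=\beta$, and consecutive intervals overlap.

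By Lemma 1(iv), choose $u_j\in(t_{j-1},t_j)$ in the overlap, with $K_{u_j}=\overline{A_{u_j}}$. Apply Step 1 afresh at $u_j$, with the larger compact set
$$C'=C\cup\bigcup_i\overline{V_{t_i}}.$$
At $u_j$ we have $P^-=P=P^+$. Choose
$$b_0<t_0<a_1<u_1<b_1<t_1<\dots<a_m<u_m<b_m<t_m<a_{m+1}$$
so that Step 1 applies to each *long slab* $[b_j,a_{j+1}]$ around $t_j$ and each *short slab* $[a_j,b_j]$ around $u_j$.

Let $G$ be the union of the grids $L$ of these slabs, moved slightly to be generic. The descriptions of the cubes and the condition $(*)$ persist. Let $S$ consist of the cubes of $X_G(K)$ that are dual to a face in a closed long slab or an open short slab, and that map onto a tube cube of that slab. Then $(*)$ holds with $V=\bigcup V_{t_j}\cup\bigcup V_{u_j}$.

*$S$ is a subcomplex.* This needs checking only at the slab boundaries. If $\sigma$ lies there and $\sigma^*\subset S$, then $\overline\sigma$ meets $C'$. So do the closures of the neighbouring faces in the short slab, and their duals therefore belong to $S$.

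*$X_G(K)\searrow S$.* Lift the collapses of Step 1 over the disjoint long slabs, using Lemma 7(iii). Then lift $v\times P\searrow v\times S_{u_j}$ over each short slab. All remaining cubes outside the open short slabs belong to the subcomplex $S$, so they do not obstruct these collapses.

*$S$ is layered.* Among the complexes $S_{t_j}$ and $S_{u_j}$, only $S_{t_0}$ and $S_{t_m}$ can be empty. So $x_1(S)$ is an interval. Each nonempty fibre of $x_1|_S$ is the preimage of one of these layered complexes under a good map. ∎

## 7. Interior links are spheres

From now on $F$ is admissible and not a point, and $K=\overline F$. We adapt the classical shelling of polytopes by an objective function; compare [14].

**Proposition 9.** *Let $G$ be generic, and let $\omega$ be a chamber with $\emptyset\ne K\cap\overline\omega\subset F$. The link $\Delta$ of the vertex $\omega^*$ in $X_G(K)$ is a PL sphere.*

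*Proof.* Call the hyperplanes bounding $\omega$ its *walls*. For $p\in F\cap\overline\omega$, let $I(p)$ be the set of walls containing $p$. By Lemma 6(i), the sets $I(p)$ are exactly the simplices of $\Delta$, including the empty one. Note that a compact slice of $F$ is a point, since no coordinate is open on it.

**Corners.** Let $I$ be a maximal simplex, with face $\sigma$. Then $F\cap\sigma=F\cap\overline\sigma$ is compact and is open in the slice cut out by $I$. So that slice is a single point $p$, which we call a *corner*. In particular $I\ne\emptyset$.

**Edges.** Fix a wall $i\in I$, and write $x_i$ for its coordinate. Let $Z$ be the slice cut out by $I\setminus\{i\}$. This set of walls is a simplex, so $x_i$ is nonconstant, hence open, on $Z$. Consider the set of $t\in x_i(Z)$ for which $Z\cap\{x_i=t\}$ is a single point. It contains $p_i$.

This set is open. If the level at $t$ is $\{z\}$, take an open box $Q\ni z$ with $Z\cap\overline Q$ compact. Nearby levels meet $Q$ and miss $\partial Q$. They are connected, hence compact, hence points.

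Its complement in $x_i(Z)$ is also open. If a level has points on both sides of a coordinate hyperplane, so do nearby levels.

Thus $x_i$ maps $Z$ homeomorphically onto an open interval, and every coordinate is constant or strictly monotone along $Z$. So $Z\cap\overline\omega$ is a compact arc from $p$ to another point $q^i$. Its interior points have wall set $I\setminus\{i\}$, while $q^i$ lies on a further wall, but not on $i$.

The simplices containing $I\setminus\{i\}$ are the wall sets of the points of this arc, so there are exactly three. Consequently $q^i$ is a corner, $|I(q^i)|=|I|$, and $I\setminus\{i\}$ lies in exactly two maximal simplices.

**Shelling.** Let $\prec$ be the lexicographic order on $\mathbb R^N$, and let $w\prec p$ be corners. We claim that $q^i\prec p$ for some $i\in I(p)\setminus I(w)$.

Suppose not, and translate $p$ to $0$. For $l\in I(p)$ let $\ell_l=\pm x_l$, with the sign chosen so that $\ell_l>0$ on $\omega$. Consider the points $z\in F$ such that $z\prec0$, all $\ell_l(z)\ge0$, and $\ell_l(z)=0$ for $l\in I(p)\cap I(w)$. The point $w$ is one. Choose $z$ with as many $\ell_l(z)$ zero as possible.

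Since $z\ne p$, some $\ell_i(z)$ is positive, and then $i\notin I(w)$. Since $q^i\succ0$, monotonicity along the corresponding curve $Z$ gives $u\in Z$ with $\ell_i(u)<0$ and $u\prec0$. By Lemma 2, the connected set $F\cap(u,z)$ has both $u$ and $z$ in its closure. So it contains a point $z'$ with $\ell_i(z')=0$. This point satisfies the same conditions as $z$ and has one more zero, a contradiction.

The claim shows that $\Delta$ is pure and that $\prec$ is a shelling order. A shellable complex in which each codimension-one simplex lies in exactly two facets is a PL sphere [9]. ∎

## 8. Proof of Theorem A

Let $n$ be the largest dimension of $X_G(K)$ over all generic grids $G$.

**Proposition 10.** *Let $\varepsilon>0$ and let $C\subset F$ be compact. There are a PL $n$-ball $B$, compact box-connected polyhedra $X$ and $X'$, good maps $\rho:X'\to B$ and $g:B\to X$, and a diagonal map $\mu$, with the following properties.*

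1. *$\mu(Y)=X'$ for all box-connected $Y$ sufficiently close to $K$ in the Hausdorff distance. In particular, $r=\rho\mu$ maps $K$ onto $B$.*
2. *$X$ is within Hausdorff distance $\varepsilon$ of $K$, and $|gr(z)-z|<\varepsilon$ for all $z\in K$.*
3. *$r(C)\subset\operatorname{int}B$ and $r(K\setminus F)\subset\partial B$.*

*Proof.* **The complexes.** Refine a grid attaining $n$ and move it slightly. This gives a transverse grid $G$ such that $X=X_G(K)$ has dimension $n$ and all chambers meeting $K$ have diameter less than $\varepsilon/2$. If $\sigma^*\subset X$, then every point of $\sigma^*$ is within $\varepsilon/2$ of every point of $\overline\sigma$.

Treat the faces $\sigma$ with $\sigma^*\subset X$ in order of increasing dimension. The set $F\cap\overline\sigma$ satisfies the hypotheses of §6 and has closure $K\cap\overline\sigma$. Choose a core $(G_\sigma,S_\sigma,V_\sigma)$ of it around
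$$(C\cap\overline\sigma)\cup\bigcup\{\overline{V_\tau}:\tau\subset\overline\sigma,\ \tau\ne\sigma,\ \tau^*\subset X\}.$$
After small moves and refinement, all these cores use one grid $H$, which shares no values with $G$ in any coordinate.

The faces of $G'=G\cup H$ are the nonempty intersections $\sigma\cap\tau$ of faces of $G$ and $H$, and $\overline{\sigma\cap\tau}=\overline\sigma\cap\overline\tau$. The grid $G'$ is generic, because $H$ is generic for each $K\cap\overline\sigma$ and $G$ is transverse.

Put $X'=X_{G'}(K)$. The fibre of $\nu:X'\to X$ over $\sigma^*$ is identified with $X_H(K\cap\overline\sigma)$. Let
$$S=\bigcup\{(\sigma\cap\tau)^*:\tau^*\subset S_\sigma\}.$$
By $(*)$ and the nested choice of the cores, these cubes form a subcomplex, with fibres $S_\sigma$. So $\nu:S\to X$ is good and $S$ is layered. By Lemma 7(i), $X'\searrow S$.

**The ball.** Let $W$ be the union of the open stars in $X'$ of the vertices of $S$. By Proposition 9, $W$ is a connected PL manifold without boundary. Its dimension is $n$, since $\dim X'\le n$ and $\nu(S)=X$.

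In the barycentric subdivision of $X'$, let $B\subset W$ be the derived neighbourhood of $S$. By Lemma 3 it is an $n$-ball. The standard collapse of a derived neighbourhood gives a good retraction $c:B\to S$ that keeps each point in every cube containing it. Put $g=\nu c$.

Each elementary collapse $(\kappa,\lambda)$ in $X'\searrow S$ induces an elementary PL collapse of $\overline{\lambda\setminus B}$ from its free face $\overline{\kappa\setminus B}$. Both sets are balls: they are derived neighbourhoods, in $\lambda$ and $\kappa$, of cones with apex the respective barycentre. Hence $X'$ collapses to $B$. Let $\rho:X'\to B$ be the resulting good retraction.

Each step moves only points interior to $\kappa$ or $\lambda$, and keeps them in $\lambda$. Moreover $\nu(\kappa)=\nu(\lambda)$. Therefore $g\rho(x)$ lies in the smallest cube of $X$ containing $\nu(x)$.

**The estimates.** Take $\mu$ from Lemma 6(iv) for $G'$, with $\eta<\varepsilon/2$. This gives properties 1 and 2.

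Take $\eta$ so small that a closed face of $G'$ within $\eta$ of one of the compact sets $C$ and $K\setminus F$ meets that set. Then $(*)$ gives $\mu(C)\subset S\subset\operatorname{int}B$ and $\mu(K\setminus F)\cap W=\emptyset$.

Finally, $\operatorname{int}B$ is open in $X'$. So each of its points is isolated in its $\rho$-fibre, and is therefore the whole fibre. Hence $\rho(X'\setminus B)\subset\partial B$, and property 3 follows. ∎

**Conclusion of the proof.** Let $\mathcal A$ be the set of all maps $h\circ r:K\to\mathbb B^n$, where $r:K\to B$ comes from Proposition 10 and $h:B\to\mathbb B^n$ is a homeomorphism. Its uniform closure $\overline{\mathcal A}$ is a nonempty complete metric space. Every map in $\overline{\mathcal A}$ is surjective and sends $K\setminus F$ into $\partial\mathbb B^n$.

Write $F=\bigcup_jC_j$ with each $C_j$ compact. Let $\mathcal U_j\subset\overline{\mathcal A}$ consist of the maps that send $C_j$ into $\operatorname{int}\mathbb B^n$ and whose fibres have diameter less than $1/j$. This set is open. We show that it is dense.

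Let $h\rho\mu\in\mathcal A$. Apply Proposition 10 again, to $C_j$ and a small $\varepsilon<1/(2j)$, obtaining $B_2,X_2,g_2,r_2$. By properties 1 and 2, $\mu(X_2)=X'$ when $\varepsilon$ is small. Thus
$$B_2\xrightarrow{\ g_2\ }X_2\xrightarrow{\ \mu\ }X'\xrightarrow{\ \rho\ }B$$
is a good map between $n$-balls. By Lemma 4, there is a homeomorphism $h_2:B_2\to B$ arbitrarily close to it.

The fibres of $r_2$ have diameter less than $2\varepsilon$, so $hh_2r_2\in\mathcal U_j$. This map is arbitrarily close to $h\rho\mu g_2r_2$. Since $g_2r_2$ moves points by less than $\varepsilon$, the latter map tends uniformly to $h\rho\mu$ as $\varepsilon\to0$. So $\mathcal U_j$ is dense.

By Baire's theorem there is a map $\varphi\in\bigcap_j\mathcal U_j$. It is a continuous bijection $K\to\mathbb B^n$, hence a homeomorphism. It sends $F$ into the interior and $K\setminus F$ into the boundary. Therefore $F$ is a regular $n$-cell. ∎
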